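\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Zd}{\mathbb{Z}^d}
\newcommand{\KL}[2]{\mathbb{D}(#1\Vert #2)}
\newcommand{\TV}[2]{\mathbb{V}(#1,#2)}
\newcommand{\one}[1]{\mathbf{1}\{#1\}}
\newcommand{\hQ}{\widehat{Q}}
\newcommand{\cell}{\mathsf{C}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\Perr}{P_{\mathrm{err}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Def}{Def}

\begin{document}
\title{Covert Communication over Markov Random Fields:\\ The Square Root Law and Its Constant at Every Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

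\begin{abstract}
We study covert communication over finite-alphabet channels whose noise is a finite-range Gibbs field on $\Zd$ and whose inputs may interfere locally. No rate of decay of correlations is assumed, so the noise may be at a phase transition. First, we prove that the square root law holds in every dimension and for every Gibbs measure, under a non-redundancy condition that reduces to the usual one for memoryless channels. When the receiver and the warden face the same non-uniform additive noise, no condition is needed. Second, for non-redundant channels in dimensions one and two and for all pure phases, we determine the covert capacity and the trade-off between message size and key size. The formula is a limit of finite convex programs, with a bound on the rate of convergence. It contains the known results for discrete memoryless channels, and it covers two-dimensional intersymbol interference and Ising noise at every temperature, including the critical one. The main difficulty is the converse, which cannot be single-letterized. We prove a duality between codes made of isolated pulses and detectors made of local statistics, and construct an optimal detector by averaging over many scales.
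\end{abstract}

\section{Introduction}

A transmitter that wishes to go unnoticed must hide its signal in the fluctuations of the noise seen by a warden. For Gaussian channels, Bash, Goeckel and Towsley~\cite{Bash} showed that this leaves room for order $\sqrt n$ bits in $n$ channel uses. Che, Bakshi and Jaggi~\cite{Che} showed that a secret key is not always needed. For discrete memoryless channels (DMCs), Wang, Wornell and Zheng~\cite{WWZ} and Bloch~\cite{Bloch} found the constant in front of $\sqrt n$, and~\cite{Bloch} found the optimal key size. Later work treated other measures of covertness, second-order terms, and the full message--key trade-off~\cite{TB,ZZL,BSW}.

These results rest on independent noise samples, whose sums fluctuate by $\sqrt n$. Dependence can change the answer completely: if the noise level is itself random and unknown to the warden, positive rates are possible~\cite{CheU}. Little is known between these extremes. When the receiver and the warden see the same output, colored Gaussian noise reduces to white noise~\cite{BLW1}. In steganography, a square root law for prescribed embedding operations was proved for Markov chain covers by Filler, Ker and Fridrich~\cite{FKF}, and for Markov random fields with decaying correlations by Ker~\cite{Ker}. Santi, Chen and G\"und\"uz~\cite{SCG} recently obtained the order $\sqrt n$ for covert control of a Markov chain. To our knowledge, no published result determines the covert capacity of a general class of discrete channels with memory, or treats noise with long-range correlations.

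Such noise is the real test of the law. In the critical Ising model the varentropy per site is infinite, so the variance bound of~\cite{BLW2} has no useful analogue. At a first-order transition the noise level can be uncertain by a constant, as in~\cite{CheU}. One might expect these fluctuations to hide far more than $\sqrt n$ bits. We show that they do not, as long as the noise is produced by local interactions. Our results are the following.
\begin{itemize}
\item In every dimension and for every Gibbs measure, the covert throughput of a non-redundant channel is $\Theta(\sqrt n)$. For additive noise it suffices that every symmetry of the warden's noise be a symmetry of the receiver's (Theorem~\ref{th:srl}).
\item In dimensions one and two, the best code made of isolated finite pulses is exactly matched by a local detector that does not know the codebook (Theorem~\ref{th:dual}).
\item This determines the covert capacity under relative entropy, total variation and missed-detection constraints, together with the message--key region (Theorems~\ref{th:ach} and~\ref{th:conv}, Corollary~\ref{cor:cap}). For the key size under relative entropy we need one further hypothesis, which is automatic when the Gibbs measure is unique.
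\item The results apply to planar Ising noise at all temperatures (Corollary~\ref{cor:ising}). They also give the square root law of steganography for Gibbs covers without decay of correlations (Corollary~\ref{cor:steg}).
\end{itemize}

Our random coding argument is that of~\cite{Bloch}, applied to pulses instead of symbols. Our detectors are sums of conditionally centered terms. That such sums behave well at phase transitions is known from work on Besag's pseudo-likelihood~\cite{Besag,JK,CJ}. What is new is that these sums can be chosen to respond to \emph{every} codeword, and to do so with optimal variance. We obtain the first property by ranking local configurations by conditional entropy. We obtain the second by combining the optimality conditions of the transmitter's problem with a statistic that penalizes clustered inputs.

Section~\ref{sec:model} describes the model and the basic tools. Section~\ref{sec:ach} gives the coding scheme. Section~\ref{sec:srl} proves the square root law, and Section~\ref{sec:conv} the exact converse. Section~\ref{sec:app} gives applications and states what remains open. The routine lemmas are proved in the appendices.

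\section{Notation}

Logarithms are natural. We write $\KL{\cdot}{\cdot}$ for relative entropy, $\TV{\cdot}{\cdot}\in[0,1]$ for total variation, and $\Phi$ for the standard normal distribution function. Distances on $\Zd$ are in the sup norm, $B_k=\{v:|v|\le k\}$, and $\Delta^{+k}=\Delta+B_k$. A function of a configuration is \emph{local} if it depends on finitely many sites, and $h_v$ is the translate of $h$ to the site $v$. Positive constants $c,C$ may change from line to line. Unless stated otherwise, they depend only on the channels.

\section{Covert communication over channels with local memory}
\label{sec:model}

Alice communicates with Bob in the presence of the warden Willie. All alphabets are finite, and $r\ge1$ is a fixed range. Willie's channel has two ingredients.
\begin{itemize}
\item The \emph{noise} $N=(N_v)_{v\in\Zd}$ is independent of the input. Its law $Q_0$ is a Gibbs measure for a real function $\Psi$ of the sites in $\{0,\dots,r\}^d$, called the potential. That is, the law of the noise on a finite set $\Delta$, given the rest, is proportional to $\exp(-\sum_{u\in\Delta^{+r}}\Psi_u)$.
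\item The input alphabet contains an innocent symbol $0$. Given $N$ and the input $x$, the outputs $Z_v$ are independent, with laws $W(\cdot\,|\,N_{v+B_r},x_{v+B_r})$. If $x$ vanishes on $v+B_r$, then $Z_v=N_v$.
\end{itemize}
We write $Q_x$ for the law of $Z$ and $\E_x$ for expectation under input $x$. Bob's channel has the same form, with its own potential and kernel, output $Y$, and laws $P_x$. For a \emph{finite} input, meaning one with finite support, let
\[
L_x=\frac{dQ_x}{dQ_0},\qquad L^B_x=\frac{dP_x}{dP_0},\qquad D_W(x)=\KL{Q_x}{Q_0},\qquad D_B(x)=\KL{P_x}{P_0}.
\]
The model contains every DMC whose output laws are absolutely continuous with respect to the innocent one, as in~\cite{Bloch}, and such channels with finite intersymbol interference. It also contains the \emph{additive} channels $Z=N+x$ over a finite abelian group.

Two properties of Gibbs measures are used throughout. For some $p>0$, every configuration on $\Delta$ has conditional probability at least $p^{|\Delta|}$ given the rest. The configurations on finite sets at mutual distance greater than $r$ are independent given the rest, and each conditional law depends only on sites within distance $r$. A Gibbs measure is a \emph{pure phase} if it is stationary and $\mathrm{Cov}(f,f'_v)\to0$ as $|v|\to\infty$ for all local $f,f'$. No rate is required. Every stationary extremal Gibbs measure is a pure phase~\cite{Georgii}.

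To accommodate symmetries such as a global spin flip, we fix a set $\calS$ of \emph{silent} symbols. The choice $\calS=\{0\}$ is always allowed, and the reader may keep it in mind. If $d\ge2$ and both channels are additive over the same group, $\calS$ may be any subgroup such that adding a constant from $\calS$ leaves both potentials unchanged. A site $v$ is \emph{active} for $x$ unless $x$ is constant on $v+B_1$ with value in $\calS$. The set of active sites is $A(x)$.

A \emph{centered statistic} with window $B_k$ is a function $h$ of $Z_{B_{k-r}}$, unchanged by adding a constant from $\calS$, such that $\E_0[h\mid Z_{B_k^c}]=0$. Windows may be enlarged, so centered statistics form a vector space. Willie's channel is \emph{non-redundant} if some centered statistic $g$, with window $B_k$, satisfies
\begin{equation}
\E_x[g(Z)\mid N_{B_k^c}]\ge\one{0\in A(x)}\qquad\text{for all inputs }x.\label{eq:nr}
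\end{equation}
For a DMC, the separating hyperplane theorem shows that this is the familiar condition~\cite{WWZ} that the innocent output law is not a mixture of the others.

A code uses a cube $\Lambda$ of $n$ sites. It maps a uniform message with $M$ values and an independent uniform key with $K$ values to an input $X$ supported in $\Lambda$. Bob and Willie see their entire output fields. By Lemma~\ref{lm:local} below, the sites of $\Lambda^{+2r}$ are sufficient. Bob knows the key, and $\Perr$ is his probability of decoding wrongly plus his probability of reporting a message when none is sent. Willie knows the code and tests $Q_0$ against $\hQ=\E[Q_X]$. Let $\beta_n(\alpha)$ be his least missed-detection probability at false-alarm probability $\alpha$. We consider three constraints, each with a scale $s_n$. Here $\theta>0$ and $\alpha\in(0,1)$ are fixed, and $\delta_n$ is bounded with $n\delta_n/\log^2n\to\infty$.
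\begin{center}
\begin{tabular}{lll}
\hline
(KL)&$\KL{\hQ}{Q_0}\le\delta_n$ for large $n$&$s_n=\sqrt{2n\delta_n}$\\
(TV)&$\limsup\TV{\hQ}{Q_0}\le2\Phi(\theta/2)-1$&$s_n=\theta\sqrt n$\\
(MD)&$\liminf\beta_n(\alpha)\ge\Phi(\Phi^{-1}(1-\alpha)-\theta)$&$s_n=\theta\sqrt n$\\
\hline
\end{tabular}
\end{center}
Note that (TV) implies (MD) with $\alpha=\Phi(-\theta/2)$. A pair $(\rho,\kappa)$ with $\rho>0$ is \emph{achievable} if some sequence of codes meets the constraint with $\Perr\to0$, $\log M/s_n\to\rho$ and $\log K/s_n\to\kappa$.

\subsection{Covert processes made of pulses}

Put $R=3r$. Two finite inputs are \emph{separated} if their active sets are at distance greater than $R$. Their superposition, or their group sum in the additive case, is written $x+y$. An input $x$ is \emph{clean} at a cube $\Delta$ if $A(x)$ misses the frame $\Delta^{+R}\setminus\Delta$. The next lemma holds for both channels and is proved in Appendix~\ref{app:local}.

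\begin{lemma}\label{lm:local}
Let $x,x',y$ be finite inputs.
\begin{enumerate}
\item[(a)] $L_x$ depends only on the sites of $(\supp x)^{+2r}$ and is unchanged by adding a constant from $\calS$. Under $Q_0$ it has mean one given the sites outside $(\supp x)^{+r}$. Moreover $L_x\le e^{C|A(x)|}$, so $0\le D_W(x)\le C|A(x)|$.
\item[(b)] If $x,y$ are separated, then $A(x+y)=A(x)\cup A(y)$, $L_{x+y}=L_xL_y$, $\E_x[L_y]=1$, and $D_W(x+y)=D_W(x)+D_W(y)$.
\item[(c)] If $x'$ is separated from $x$ and from $y$, then $L_y$ has the same law under $Q_{x+x'}$ as under $Q_x$.
\item[(d)] If $x$ is clean at a cube $\Delta$, then $x=x^\Delta+x'$ with $A(x^\Delta)=A(x)\cap\Delta$, $A(x')=A(x)\setminus\Delta$, and $x^\Delta$ determined by $x$ on $\Delta^{+R}$. Any $y$ with $A(y)\subset\Delta$ is supported in $\Delta$.
\end{enumerate}
\end{lemma}

For $\ell>R$, define the \emph{cell} $\cell=\{0,\dots,\ell-R-1\}^d$ and its translates $\cell_u=\cell+u$. The cells indexed by a coset of $\ell\Zd$ are at mutual distance greater than $R$, and together with their frames they cover $\Zd$. A \emph{pulse} is a nonzero finite input $y$ with $A(y)\subset\cell$. An \emph{ensemble} $\pi$ at scale $\ell$ gives a nonnegative weight to each pulse. Define
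\begin{gather*}
S^\pi=\sum_y\pi(y)(L_y-1),\qquad \chi(\pi)^2=\ell^{-d}\,\E_0[(S^\pi)^2],\\
b(\pi)=\ell^{-d}\sum_y\pi(y)D_B(y),\qquad w(\pi)=\ell^{-d}\sum_y\pi(y)D_W(y).
\end{gather*}
Let $\calU$ be the set of $u\in\ell\Zd$ with $\cell_u\subset\Lambda$, and let $t=s_n/n$. The \emph{pulse process} treats these cells independently. In each it sends the translate of $y$ with probability $t\pi(y)$, and otherwise nothing. By Lemma~\ref{lm:local}, its output law $Q^\pi$ satisfies
\begin{equation}
\frac{dQ^\pi}{dQ_0}=\prod_{u\in\calU}(1+tS^\pi_u).\label{eq:prod}
\end{equation}
The sets $\cell_u^{+r}$ are at mutual distance greater than $r$. Under $Q_0$, given the sites outside them, the factors in~\eqref{eq:prod} are independent with mean one. Hence
\begin{equation}
\KL{Q^\pi}{Q_0}=\sum_{u\in\calU}\E_0\big[(1+tS^\pi_u)\log(1+tS^\pi_u)\big]=(1+o(1))\frac{t^2}2\sum_{u\in\calU}\E_0[(S^\pi_u)^2].\label{eq:klpi}
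\end{equation}

For stationary $P_0$ and $Q_0$, let $\calG$ be the closure of $\{(b(\pi),w(\pi)):\chi(\pi)\le1\}$, with $\pi$ ranging over ensembles of all scales, and let
\begin{equation}
\Gamma=\sup_{(b,w)\in\calG}b,\qquad
\calR=\{(\rho,\kappa):\rho>0,\ \kappa\ge0,\ \rho\le b\text{ and }\rho+\kappa\ge w\text{ for some }(b,w)\in\calG\}.\label{eq:region}
\end{equation}
Repeating an ensemble periodically gives one at any multiple of its scale, with the same $b,w,\chi$. Since $\chi$ is convex at each scale, $\calG$ is convex. It contains the origin.

\subsection{Technical digression: concentration without decay of correlations}

For a centered statistic $h$ with window $B_k$, let $T_h=\sum_{v\in\Lambda^{+k}}h_v(Z)$. If $x$ is supported in $\Lambda$, then $\E_x[T_h]=\sum_{v\in\Zd}\E_x[h_v]$. Under $Q_0$, $h$ is orthogonal to every function of the sites outside $B_k$, however long the correlations of the noise are. For stationary $Q_0$, the finite sum
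\[
\langle h,h'\rangle=\sum_v\E_0[h\,h'_v]=\lim_{n\to\infty}\tfrac1n\E_0[T_hT_{h'}]
\]
therefore defines a positive semidefinite form, with seminorm $\|\cdot\|$. The score $S^\pi$ is centered, and its translates along a coset of $\ell\Zd$ are orthogonal. The triangle inequality over the $\ell^d$ cosets gives
\begin{equation}
\|\ell^{-d}S^\pi\|\le\chi(\pi).\label{eq:normS}
\end{equation}
The following lemma is proved in Appendix~\ref{app:conc}. Part (b) is a variant of the central limit theorems of~\cite{JK,CJ}.

\begin{lemma}\label{lm:conc}
\begin{enumerate}
\item[(a)] Let $h$ be a function of $Z_{B_{k-r}}$, and suppose $\E_x[h_v\mid N_{(v+B_k)^c}]\ge m_v$ for constants $m_v$, $v\in V$. Then $\E_x\exp(-\lambda\sum_{v\in V}(h_v-m_v))\le\exp(C_h\lambda^2|V|)$ for all $\lambda\ge0$.
\item[(b)] If $Q_0$ is a pure phase and $h$ is centered, then $T_h/\sqrt n$ converges in law under $Q_0$ to $\mathcal N(0,\|h\|^2)$. If $\lambda_n\sqrt n$ is bounded, then $\log\E_0e^{\lambda_nT_h}=\frac12\lambda_n^2n(\|h\|^2+o(1))$.
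\item[(c)] Let $Q_0$ be a pure phase, and fix $\tau$ and finitely many real local functions of $(N,Z)$. A sum of translates of these functions to at most $\tau\sqrt n$ distinct sites has variance $o(n)$, uniformly in the input, the sites and the choice of functions.
\end{enumerate}
\end{lemma}

In particular, for $g$ as in~\eqref{eq:nr} and $x$ supported in $\Lambda$, part (a) gives
\begin{equation}
Q_0(T_g>\tau\sqrt n/2)\le e^{-c\tau^2},\qquad Q_x(T_g\le\tau\sqrt n/2)\le e^{-c\tau^2}\quad\text{if }|A(x)|>\tau\sqrt n.\label{eq:radio}
\end{equation}

\section{Channel-resolvability based coding with pulses}
\label{sec:ach}

The key size under (KL) is sensitive to the rare event that the noise looks like a different phase. We control it with the following hypothesis, which holds trivially if Willie's potential has a single Gibbs measure.
\begin{itemize}
\item[(U)] For each finite $y$, the value of $D_W(y)$ is the same for all Gibbs measures of Willie's potential.
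\end{itemize}

\begin{theorem}\label{th:ach}
Let $d\ge1$ and let $P_0,Q_0$ be pure phases. Every pair in $\calR$ is achievable under (TV) and under (MD). Under (KL), every $\rho\in(0,\Gamma)$ is achievable with some finite $\kappa$, and every pair in $\calR$ is achievable if (U) holds.
\end{theorem}

\begin{IEEEproof}
\paragraph{Random codebook}
Fix an ensemble $\pi$ and draw $MK$ independent codewords from its pulse process. Define the local function
\[
f^W=\ell^{-d}\sum_y\pi(y)\,\E_0\big[L_y\log L_y\mid N_{(\cell^{+r})^c}\big],
\]
and let $\bar f^W$ be the average of $f^W_u(N)$ over $u\in\calU$. Define $f^B$ and $\bar f^B$ in the same way for Bob. The next lemma holds for arbitrary Gibbs measures and is proved in Appendix~\ref{app:code}.

\begin{lemma}\label{lm:code}
Fix $b',w'$ and $\epsilon>0$. Suppose that $\Prob(\bar f^B<b')\to0$, and put $\zeta_n=\Prob(\bar f^W>w')$. If $\log M\le(b'-2\epsilon)s_n$ and $\log MK\ge(w'+2\epsilon)s_n$, then the averages over the codebook satisfy $\E[\Perr]\to0$,
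\[
\E[\TV{\hQ}{Q^\pi}]\le\zeta_n+o(1),\qquad
\E[\KL{\hQ}{Q_0}]\le\KL{Q^\pi}{Q_0}+Cn(\zeta_n+e^{-cs_n}),
\]
where the constants may depend on $\pi$ and $\epsilon$.
\end{lemma}

Given $(\rho,\kappa)\in\calR$ and a small $\epsilon$, choose $\pi$ with $\chi(\pi)<1$, $b(\pi)\ge\rho-\epsilon$ and $w(\pi)\le\rho+\kappa+\epsilon$. Take $b'=b(\pi)-\epsilon$, $w'=w(\pi)+\epsilon$, $\log M\sim(\rho-5\epsilon)s_n$ and $\log K\sim(\kappa+10\epsilon)s_n$. A pure phase is ergodic under $\ell\Zd$, so the lemma applies with $\zeta_n\to0$.

\paragraph{Constraints (TV) and (MD)}
By Markov's inequality, some codes have $\Perr+\TV{\hQ}{Q^\pi}\to0$. The logarithm of~\eqref{eq:prod} is $t\sum_uS^\pi_u-\frac{t^2}2\sum_u(S_u^\pi)^2+o(1)$. Condition on the sites outside the sets $\cell_u^{+r}$ and apply Lindeberg's theorem and the ergodic theorem. Under $Q_0$, this logarithm converges in law to $\mathcal N(-\sigma^2/2,\sigma^2)$ with $\sigma=\theta\chi(\pi)<\theta$. The Neyman--Pearson lemma then gives $\beta_n(\alpha)\to\Phi(\Phi^{-1}(1-\alpha)-\sigma)$, uniformly in $\alpha$ by monotonicity. Since $\TV{\hQ}{Q_0}=\sup_\alpha(1-\alpha-\beta_n(\alpha))$, both constraints hold.

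\paragraph{Constraint (KL)}
Assume (U). The mean of $f^W$ given the sites outside $B_k$ converges uniformly to $w(\pi)$ as $k\to\infty$. Otherwise, a weak limit of these conditional laws would be a Gibbs measure giving $f^W$ another mean. Lemma~\ref{lm:conc}(a), applied to $-f^W$, now yields $\zeta_n\le e^{-cn}$. Without (U), take $w'=\max f^W$ instead and enlarge the key accordingly, so that $\zeta_n=0$.

In both cases,~\eqref{eq:klpi} and $s_n/\log n\to\infty$ give $\E[\KL{\hQ}{Q_0}]\le(\chi(\pi)^2+o(1))\delta_n$. Thus (KL) holds with probability bounded away from zero, while $\Perr\to0$ in probability. Some codes have both properties.

A diagonal argument with $\epsilon\to0$ gives the exact limits $\rho$ and $\kappa$. For the claim about $\rho<\Gamma$, a single ensemble with $b(\pi)>\rho$ suffices.
\end{IEEEproof}

\section{The square root law in every dimension}
\label{sec:srl}

Consider an additive channel. Let $O=B_r\setminus\{0\}$, and let $\gamma(\cdot|\xi)$ be the law of $N_0$ given $N_O=\xi$. A site $v$ is a \emph{defect} of $x$ if
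\[
\gamma(\cdot+x_v\mid\xi+x_{v+O})\ne\gamma(\cdot\mid\xi)\quad\text{for some }\xi.
\]
Let $\Def(x)$ be the set of defects. An input without defects, finite or not, is a \emph{symmetry} of the noise.

\begin{theorem}\label{th:srl}
Let $d\ge1$, and let $P_0,Q_0$ be any Gibbs measures, not necessarily stationary or extremal. Suppose that $P_y\ne P_0$ for some finite $y$, and that one of the following holds.
\begin{enumerate}
\item[(i)] Willie's channel is non-redundant.
\item[(ii)] Both channels are additive over the same group, and every symmetry of Willie's noise is a symmetry of Bob's.
\end{enumerate}
Then there are codes satisfying (KL) with $\Perr\to0$, $\log M\ge c\sqrt{n\delta_n}$ and $\log K\le C\sqrt{n\delta_n}$. Conversely, for $\eta>0$, every code with $\Perr+\TV{\hQ}{Q_0}\le1-\eta$ has $\log M\le C_\eta\sqrt n$, even with unlimited key and private randomness.
\end{theorem}

When Bob and Willie have the same additive noise, the theorem applies to every finite-range Gibbs field except i.i.d.\ uniform noise, over which nothing can be sent. The key step is the following lemma.

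\begin{lemma}\label{lm:rank}
Every additive channel has a centered statistic $g$, with window $B_{2r}$, such that $\E_x[g(Z)\mid N_{B_{2r}^c}]\ge\one{0\in\Def(x)}$ for all $x$. If the only symmetries of Willie's noise are the constants in $\calS$, then his channel is non-redundant.
\end{lemma}

\begin{IEEEproof}
Let $H(\xi)$ be the entropy of $\gamma(\cdot|\xi)$, and let $H_1<\dots<H_m$ be its distinct values. Given the noise outside $B_{2r}$, the law $P$ of $N_O$ satisfies $P(\xi)\ge p_0$ for all $\xi$, for some fixed $p_0\in(0,1)$. Put $\omega(\xi)=p_0^{\,i}$ when $H(\xi)=H_i$, and define
\[
g(z)=\omega(z_O)\big(-\log\gamma(z_0|z_O)-H(z_O)\big).
\]
This is a centered statistic. Writing $\xi'=\xi+x_O$ and averaging over $N_0$ first, we get
\begin{equation}
\E_x[g(Z)\mid N_{B_{2r}^c}]=\sum_\xi P(\xi)\omega(\xi')\,\KL{\gamma(\cdot|\xi)}{\gamma(\cdot+x_0|\xi')}+\sum_\xi P(\xi)\omega(\xi')\big(H(\xi)-H(\xi')\big).\label{eq:rank}
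\end{equation}
The first sum is nonnegative. Since there are finitely many local patterns, it is at least some $c>0$ when $0\in\Def(x)$.

With $E_i=\{\xi:H(\xi)\le H_i\}$, the second sum equals
\[
\sum_{i<m}(H_{i+1}-H_i)\sum_\xi P(\xi)\omega(\xi')\big(\one{\xi'\in E_i}-\one{\xi\in E_i}\big).
\]
Fix $i$. A negative term of the inner sum has $\xi\in E_i$ and $\xi'\notin E_i$, so the negative terms total at most $p_0^{\,i+1}$ in absolute value. The map $\xi\mapsto\xi'$ is a bijection. Hence, if there is any negative term, some $\xi\notin E_i$ has $\xi'\in E_i$, and this term alone is at least $p_0\cdot p_0^{\,i}$. The second sum in~\eqref{eq:rank} is therefore nonnegative. Rescaling $g$ proves the first claim.

Under the hypothesis of the second claim, there is a $k$ such that every input active at $0$ has a defect in $B_k$. Otherwise compactness would produce a symmetry active at $0$. Then $\sum_{v\in B_k}g_v$ satisfies~\eqref{eq:nr}.
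\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:srl}]
\paragraph{Achievability}
Translate $y$ and choose $\ell$ so that $(\supp y)^{+2r}\subset\cell$. Let $\pi$ put a small weight on $y$ alone. The ratio $L^B_y$ is a nonconstant function of the sites in $\cell$, so $f^B$ is strictly positive under each of the finitely many boundary conditions. Apply Lemma~\ref{lm:code} with $b'=\min f^B$, $w'=\max f^W$ and $\epsilon=b'/4$. By~\eqref{eq:klpi}, $\KL{Q^\pi}{Q_0}\le\delta_n/2$ if the weight is small enough. Select a code as in Theorem~\ref{th:ach}.

\paragraph{Converse in case (i)}
By~\eqref{eq:radio}, $\Prob(|A(X)|>\tau\sqrt n)\le\TV{\hQ}{Q_0}+2e^{-c\tau^2}$. Every other input has $P_x\le e^{C\tau\sqrt n}P_0$. For each key the decoding sets are disjoint, so
\[
1-\Perr\le\TV{\hQ}{Q_0}+2e^{-c\tau^2}+e^{C\tau\sqrt n}/M.
\]
Choose $\tau$ with $2e^{-c\tau^2}=\eta/2$.

\paragraph{Converse in case (ii)}
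By Lemma~\ref{lm:rank}, \eqref{eq:radio} holds with $\Def(x)$ in place of $A(x)$. It remains to show that $L^B_x\le e^{C|\Def(x)|}$. By compactness, each defect for Bob's noise lies within a bounded distance of a defect for Willie's. So there are at most $C|\Def(x)|$ defects for Bob. Changing the output at one site changes $\log L_x^B$ by at most $C$, and does not change it if that site is not such a defect. Since $\min L_x^B\le1$, the bound follows.
\end{IEEEproof}

\section{Exact converse in dimensions one and two}
\label{sec:conv}

In this section $d\le2$, Willie's channel is non-redundant, and $P_0,Q_0$ are pure phases. We fix $g$ and $k$ as in~\eqref{eq:nr}.

\subsection{Duality between pulses and local detectors}

For $a,a'\in[-1,1]$, let $F=aD_B+a'D_W$. By Lemma~\ref{lm:local}, $F$ is additive over separated inputs and $|F(x)|\le C|A(x)|$. Let $\Gamma_\ell(F)$ be the supremum of $ab(\pi)+a'w(\pi)$ over ensembles at scale $\ell$ with $\chi(\pi)\le1$. Then $\Gamma(F)=\sup_\ell\Gamma_\ell(F)$ is the support function of $\calG$.

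Given $x$ and $\ell$, call $u\in\Zd$ \emph{clean} if $x$ is clean at $\cell_u$, and \emph{dirty} otherwise. The quantity
\[
J_\ell(x)=\ell^{-d}\sum_{u\text{ dirty}}|A(x)\cap\cell_u^{+R}|
\]
measures how far $x$ is from being a sum of isolated pulses. Indeed, for each coset $\calU'$ of $\ell\Zd$, Lemma~\ref{lm:local}(d) gives a decomposition into pairwise separated inputs
\begin{equation}
x=\sum_{u\in\calU'\text{ clean}}x^{\cell_u}+x^{\mathrm{rest}},\qquad |A(x^{\mathrm{rest}})|\le\sum_{u\in\calU'\text{ dirty}}|A(x)\cap\cell_u^{+R}|.\label{eq:split}
\end{equation}
The inequality holds because an active site outside the clean cells lies in a dirty cell or in a frame, and in the latter case it makes that cell dirty. The average of the right side over the $\ell^d$ cosets is $J_\ell(x)$.

\begin{theorem}\label{th:dual}
The set $\calG$ is compact. For every $j$ with $2^j>R$, there is a centered statistic $h$ such that
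\begin{equation}
\|h\|\le\Gamma_{4^j}(F)+Cj^{-1/4},\qquad \sum_v\E_x[h_v]\ge F(x)+j^{1/4}\bar J(x)\quad\text{for all finite }x,\label{eq:dual}
\end{equation}
where $\bar J=\frac1j\sum_{i=j+1}^{2j}J_{2^i}$. Consequently,
\begin{equation}
\Gamma(F)=\inf\Big\{\|h\|:\ h\text{ centered},\ \sum_v\E_x[h_v]\ge F(x)\text{ for all finite }x\Big\},\label{eq:minimax}
\end{equation}
and $0\le\Gamma(F)-\Gamma_{4^j}(F)\le Cj^{-1/4}$.
\end{theorem}

\begin{IEEEproof}
No constant below depends on $\ell$, $j$ or $x$.

\paragraph{Covert ensembles are spread out}
Let $\pi$ be an ensemble at scale $\ell$, and put $\nu(v)=\sum_y\pi(y)\one{v\in A(y)}$. By~\eqref{eq:nr} and the orthogonality of distant translates of $g$,
\[
\sum_v\nu(v)^2\le\sum_v\nu(v)\sum_y\pi(y)\E_y[g_v]=\E_0\Big[S^\pi\sum_v\nu(v)g_v\Big]\le C\ell^{d/2}\chi(\pi)\Big(\sum_v\nu(v)^2\Big)^{1/2}.
\]
Hence
\begin{equation}
\sum_v\nu(v)^2\le C\ell^d\chi(\pi)^2,\qquad \sum_y\pi(y)|A(y)|=\sum_v\nu(v)\le C\ell^d\chi(\pi).\label{eq:spread}
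\end{equation}
It follows that $\calG$ is bounded and that $\Gamma(F)\le C$.

\paragraph{The matched statistic of one cell}
Maximize $2\sum_y\pi(y)F(y)-\E_0[(S^\pi)^2]$ over ensembles at scale $\ell$. By~\eqref{eq:spread} a maximizer $\pi$ exists. Write $S$ for its score. Increasing one weight cannot raise the objective, so
\begin{equation}
\E_y[S]=\E_0[S(L_y-1)]\ge F(y)\qquad\text{whenever }A(y)\subset\cell.\label{eq:kkt}
\end{equation}
Rescaling $\pi$ cannot raise it either, so $\E_0[S^2]=\sum_y\pi(y)F(y)$. Thus $\chi(\pi)^2\le\Gamma_\ell(F)\chi(\pi)$, and by~\eqref{eq:normS}
\begin{equation}
\|\ell^{-d}S\|\le\chi(\pi)\le\Gamma_\ell(F).\label{eq:matched}
\end{equation}

\paragraph{Its response to an arbitrary input}
If $u$ is clean, Lemma~\ref{lm:local}(c),(d) and~\eqref{eq:kkt} give $\E_x[S_u]\ge F(x^{\cell_u})$. Apply $F$ to~\eqref{eq:split} and average over the cosets to obtain
\[
\ell^{-d}\sum_{u\text{ clean}}\E_x[S_u]\ge F(x)-CJ_\ell(x).
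\]
If $u$ is dirty, the part of $x$ outside the cell can change $\E_x[L_y]$ by an exponentially large factor. However, we only need a lower bound, and likelihood ratios are nonnegative. Thus $\E_x[L_y]-1\ge-1$ for every $y$, and $\E_x[L_y]-1=0$ if $y$ is separated from $x$. Therefore
\[
\E_x[S_u]\ge-\sum_{v\in A(x)}q(v-u),\qquad\text{where }q(v)=\sum_{|e|\le R}\nu(v+e).
\]
The function $q$ is supported in $\cell^{+R}$, and $\sum_vq(v)^2\le C\ell^d$ by~\eqref{eq:spread} and~\eqref{eq:matched}. For $\eta\in(0,1]$ we have $q(v)\le\eta q(v)^2+\eta^{-1}\one{v\in\cell^{+R}}$. Summing over dirty $u$ and adding the clean terms gives
\begin{equation}
\ell^{-d}\sum_u\E_x[S_u]\ge F(x)-C\eta|A(x)|-C\eta^{-1}J_\ell(x).\label{eq:response}
\end{equation}

\paragraph{A statistic that detects clustering}
Each pair $(u,v)$ counted in $J_\ell(x)$ comes with an active site $v'$ in the frame of $\cell_u$, and $|v-v'|\le2\ell$. A given $v'$ lies in at most $C\ell^{d-1}$ frames. So
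\begin{equation}
J_\ell(x)\le\frac C\ell\,\big|\{(v,v')\in A(x)^2:|v-v'|\le2\ell\}\big|.\label{eq:pairs}
\end{equation}
Define the centered statistic
\[
U=\sum_e\varphi(e)\,g_0g_e,\qquad\varphi(e)=\frac1j\sum_{i=j+1}^{2j}2^{-i}\,\one{5k<|e|\le2^{i+1}}.
\]
If $|v-v'|>5k$, then $g_v$ and $g_{v'}$ are independent given the noise outside their two windows. By~\eqref{eq:nr}, $\E_x[g_vg_{v'}]\ge\one{v,v'\in A(x)}$. The closer pairs in~\eqref{eq:pairs} number at most $C|A(x)|$. Hence
\begin{equation}
\bar J(x)\le C\sum_v\E_x[U_v+2^{-j}g_v].\label{eq:Jbound}
\end{equation}

To bound $\|U\|$, consider $\E_0[g_0g_eg_vg_{v+e'}]$ with $|e|,|e'|>5k$. It vanishes unless each of $0$ and $e$ is within $2k$ of one of $v$ and $v+e'$, and they cannot be near the same one. So either $|v|\le2k$ and $|e'-e|\le4k$, or $|v-e|\le2k$ and $|e'+e|\le4k$. By Cauchy--Schwarz,
\begin{equation}
\|U\|^2\le C\sum_e\varphi(e)^2\le\frac C{j^2}\sum_{i,i'}2^{-i-i'+d\min(i,i')}\le\frac C{j^2}\sum_{i,i'}2^{-|i-i'|}\le\frac Cj.\label{eq:planar}
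\end{equation}
This is the only use of $d\le2$. In the plane a single scale would give a norm of order one, which is why we average over $j$ scales.

\paragraph{The detector}
Let $S^{(i)}$ be the matched statistic at scale $2^i$, let $\eta=j^{-1/4}$, and put
\[
h=\frac1j\sum_{i=j+1}^{2j}2^{-id}S^{(i)}+C_0\,\eta\,g+C_0\,\eta^{-1}(U+2^{-j}g).
\]
For a large enough constant $C_0$, the second part of~\eqref{eq:dual} follows from~\eqref{eq:nr}, \eqref{eq:response} and~\eqref{eq:Jbound}. The first part follows from~\eqref{eq:matched}, \eqref{eq:planar} and $\Gamma_{2^i}(F)\le\Gamma_{4^j}(F)$.

Finally, let $h$ be any statistic admissible in~\eqref{eq:minimax}, and let $\pi$ be any ensemble. Then
\[
ab(\pi)+a'w(\pi)\le\ell^{-d}\sum_y\pi(y)\sum_v\E_y[h_v]=\langle\ell^{-d}S^\pi,h\rangle\le\chi(\pi)\|h\|.
\]
So $\Gamma(F)\le\|h\|$, which together with~\eqref{eq:dual} proves the remaining claims.
\end{IEEEproof}

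\subsection{The converse}

\begin{theorem}\label{th:conv}
Under each of (KL), (TV) and (MD), every achievable pair lies in $\calR$. Even with unlimited key and private randomness, codes meeting the constraint with $\Perr\to0$ satisfy $\limsup\log M/s_n\le\Gamma$.
\end{theorem}

\begin{IEEEproof}
\paragraph{Constraint (KL)}
Fix $F$ and $\mu>\Gamma(F)$, and take an admissible $h$ in~\eqref{eq:minimax} with $\|h\|<\mu$. The Donsker--Varadhan inequality with $\lambda=\mu^{-1}\sqrt{2\delta_n/n}$ and Lemma~\ref{lm:conc}(b) give, for large $n$,
\[
\E[F(X)]\le\E_{\hQ}[T_h]\le\frac{\delta_n+\log\E_0e^{\lambda T_h}}\lambda\le\mu s_n.
\]
As $F$ is arbitrary, the sequence $s_n^{-1}(\E D_B(X),\E D_W(X))$ is bounded and its limit points lie in $\calG$. Fano's inequality gives
\[
(1-\Perr)\log M-\log2\le I(X;Y)\le\E D_B(X),
\]
with or without private randomness. Without it, $\log MK\ge I(X;Z)\ge\E D_W(X)-\delta_n$. Both claims follow.

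\paragraph{Information densities}
Since (TV) implies (MD), it remains to treat (MD). As in~\cite{TB}, we argue codeword by codeword. We need the following lemma, proved in Appendix~\ref{app:dens}.

\begin{lemma}\label{lm:dens}
For fixed $\ell,\tau,\epsilon$, uniformly over finite $x$ with $|A(x)|\le\tau\sqrt n$,
\[
Q_x\big(|\log L_x-D_W(x)|>CJ_\ell(x)+\epsilon\sqrt n\big)\to0.
\]
The constant $C$ does not depend on $\ell,\tau,\epsilon$. The same holds for Bob's channel.
\end{lemma}

\paragraph{Willie's test}
Suppose that $(\rho,\kappa)\notin\calR$ is achievable. The compact convex set $\calG$ misses the quadrant $\{b\ge\rho,\ w\le\rho+\kappa\}$. So there are $a\in[0,1]$ and $a'\in[-1,0]$ with
\[
0\le\Gamma(F)<\mu:=a\rho+a'(\rho+\kappa).
\]
Fix $\mu'\in(\Gamma(F),\mu)$ and $\epsilon\in(0,\alpha)$. Choose $\tau$ so that the bounds in~\eqref{eq:radio} are below $\epsilon$. Then choose $j$ so large that the statistic in~\eqref{eq:dual} has $\|h\|<\mu'$, and that
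\begin{equation}
\E_x[T_h]\ge\theta\mu\sqrt n\qquad\text{if }|A(x)|\le\tau\sqrt n\text{ and }\bar J(x)>\epsilon\sqrt n.\label{eq:clustered}
\end{equation}
This is possible because the left side is then at least $(j^{1/4}\epsilon-C\tau)\sqrt n$. Let $T'$ be $T_h$ plus an independent centered Gaussian variable of variance $n(\mu'^2-\|h\|^2)$. Willie raises an alarm if any of the following occurs:
\[
T_g>\tau\sqrt n/2,\qquad \max_{\text{codewords }x}L_x>MKe^{\epsilon\sqrt n},\qquad T'>\mu'\sqrt n\,\Phi^{-1}(1-\alpha+\epsilon).
\]
By~\eqref{eq:radio}, Markov's inequality and Lemma~\ref{lm:conc}(b), his false-alarm probability is below $\alpha$ for large $n$.

\paragraph{Missed detection}
Call a codeword \emph{regular} if $|A(x)|\le\tau\sqrt n$ and $\bar J(x)\le\epsilon\sqrt n$. Then $J_\ell(x)\le\epsilon\sqrt n$ at one of $j$ fixed scales. By Lemma~\ref{lm:dens}, both of its information densities lie within $C_1\epsilon\sqrt n$ of their means with probability $1-o(1)$, where $C_1$ depends only on the channels. Every codeword falls in one of four classes.
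\begin{enumerate}
\item Codewords with $|A(x)|>\tau\sqrt n$ escape the first alarm with probability at most $\epsilon$.
\item Regular codewords with $D_W(x)>\log MK+(C_1+1)\epsilon\sqrt n$ escape the second alarm with probability $o(1)$.
\item Regular codewords with $D_B(x)<\log M-(C_1+1)\epsilon\sqrt n$ have total probability $o(1)$. Indeed, since the decoding sets for each key are disjoint, $\Prob(L^B_X(Y)\le Me^{-\epsilon\sqrt n})\le\Perr+e^{-\epsilon\sqrt n}$, as in~\cite{VH}.
\item All remaining codewords have $|A(x)|\le\tau\sqrt n$ and, for large $n$, $\E_x[T_h]\ge(\theta\mu-C\epsilon)\sqrt n$. For regular ones this follows from $\E_x[T_h]\ge F(x)$ and the signs of $a,a'$. For the others it is~\eqref{eq:clustered}.
\end{enumerate}
For a codeword in the last class, $h_v(Z)=h_v(N)$ unless the window at $v$ meets $A(x)$. So $T_h(Z)-T_h(N)$ has $O(\sqrt n)$ terms. Its mean is $\E_x[T_h]$, and its variance is $o(n)$ by Lemma~\ref{lm:conc}(c). The term $T_h(N)$ has the null law whatever $x$ is. Therefore
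\[
\limsup_n\beta_n(\alpha)\le\epsilon+\Phi\Big(\Phi^{-1}(1-\alpha+\epsilon)-\frac{\theta\mu-C\epsilon}{\mu'}\Big).
\]
Since $\mu>\mu'$, letting $\epsilon\to0$ contradicts (MD).

For the second claim, suppose that $\log M\ge\rho s_n$ along a subsequence, with $\rho>\Gamma$. Use the same argument with $F=D_B$ and $\mu=\rho$, omitting the second alarm and the second class.
\end{IEEEproof}

The test used for the second claim depends on neither the codebook nor the key, and it runs in time linear in $n$. Theorems~\ref{th:ach}, \ref{th:dual} and~\ref{th:conv} together give the main result.

\begin{corollary}\label{cor:cap}
Let $d\le2$, let Willie's channel be non-redundant, and let $P_0,Q_0$ be pure phases. Under each of (KL), (TV) and (MD), the supremum of the achievable $\rho$ is
\[
\Gamma=\sup_\pi\frac{b(\pi)}{\chi(\pi)}=\inf\Big\{\|h\|:\ h\text{ centered},\ \sum_v\E_x[h_v]\ge\KL{P_x}{P_0}\text{ for all finite }x\Big\}.
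\]
Restricting $\pi$ to the scale $\ell=4^j$ loses at most $C(\log\ell)^{-1/4}$. The set of achievable pairs is exactly $\calR$ under (TV) and (MD), and also under (KL) if (U) holds.
\end{corollary}

\section{Extensions and applications}
\label{sec:app}

\subsection{Memoryless channels and intersymbol interference}

For a DMC with single-letter output laws $P^a$ and $Q^a$, the set $\calG$ consists of the pairs
\[
\Big(\sum_{a\ne0}q_a\KL{P^a}{P^0},\ \sum_{a\ne0}q_a\KL{Q^a}{Q^0}\Big)\quad\text{with }q_a\ge0,\quad\sum_z\frac{\big(\sum_{a\ne0}q_a(Q^a(z)-Q^0(z))\big)^2}{Q^0(z)}\le1.
\]
To see this, take $q_a=\ell^{-d}\sum_y\pi(y)|\{v:y_v=a\}|$, project $S^\pi$ onto sums of single-site functions, and use convexity. Conversely, single-symbol pulses spread over a large cell approach each such pair. Corollary~\ref{cor:cap} thus recovers the message and key sizes of~\cite{Bloch} and the first-order limits of~\cite{WWZ,TB}.

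Suppose next that Willie's outputs are conditionally independent, with laws that depend on the inputs in a finite window and are absolutely continuous with respect to the innocent law. If the innocent law is not a mixture of the laws of the nonzero windows, a separating function of one output, summed over nearby sites, satisfies~\eqref{eq:nr}. Corollary~\ref{cor:cap} then gives the whole region for intersymbol interference in one and two dimensions.

\subsection{Ising noise}

\begin{corollary}\label{cor:ising}
Let $d=2$ and let both channels be binary and additive, with noise in a pure phase. Let Willie's noise be the ferromagnetic nearest-neighbor Ising model at any inverse temperature $\beta>0$ and any external field. If the field is zero, assume that Bob's potential is invariant under the global flip. Then the achievable region is $\calR$ under all three constraints.
\end{corollary}

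\begin{IEEEproof}
A symmetry must preserve every coupling, so it is constant. It must vanish if the field is nonzero. Take $\calS=\mathbb Z_2$ in zero field and $\calS=\{0\}$ otherwise. Lemma~\ref{lm:rank} gives non-redundancy. In nonzero field the Gibbs measure is unique~\cite{FV}. In zero field, every Gibbs measure is a mixture of the plus and minus phases~\cite{Aizenman,Higuchi}. The flip exchanges these phases and preserves $L_y$. So (U) holds in both cases.
\end{IEEEproof}

\begin{remark}
Independent single flips are optimal for the binary symmetric channel, but not here. Let both noises be the critical Ising model, for which $\sinh2\beta=1$ and neighboring spins satisfy $\E[\sigma\sigma']=1/\sqrt2$~\cite{Onsager}. Let $e$ flip one site $v$, and let $y$ flip a square of side $m\ge2$. If no edge at $v$ crosses the boundary of the square, then $\E_y[L_e]=1$. If exactly one does, then again
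\[
\E_y[L_e]=\E[e^{-4\beta\sigma\sigma'}]=\cosh4\beta-\tfrac1{\sqrt2}\sinh4\beta=1.
\]
Only the four corners contribute to $\langle L_y-1,L_e-1\rangle$, whereas $D_B(y)$ grows linearly in $m$. Adding a small weight of large squares to the single flips therefore strictly increases $b/\chi$.
\end{remark}

\subsection{Steganography}

For translation-invariant potentials and independent changes, the decay assumption of~\cite{Ker} can be dropped.

\begin{corollary}\label{cor:steg}
Let the cover $Q_0$ be any finite-range Gibbs measure on $\Zd$ over a finite abelian group. Suppose that adding $a$ at a single site is not a symmetry. Let $\hQ$ result from adding $a$ independently at each site of $\Lambda$ with probability $\alpha_n\le1/2$. Then $\TV{\hQ}{Q_0}\to0$ if $\alpha_n\sqrt n\to0$, and $\TV{\hQ}{Q_0}\to1$ if $\alpha_n\sqrt n\to\infty$.
\end{corollary}

\begin{IEEEproof}
Let $e_v$ be the change at $v$. Consider the Markov semigroup that adds $a$ at rate one at each site of $\Lambda$. Its generator maps $Q_0$ to the signed measure with density $\sum_v(L_{e_v}-1)$, whose $L^2$ norm is at most $C\sqrt n$. Markov kernels contract total variation, so the law at time $\alpha_n$ is within $C\alpha_n\sqrt n$ of $Q_0$. By coupling, it is within $n\alpha_n^2$ of $\hQ$.

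Conversely, each change with no other change within distance $2r$ creates a defect of its own. The number of such changes has mean at least $cn\alpha_n$ and variance at most $Cn\alpha_n$. Apply~\eqref{eq:radio} with the statistic of Lemma~\ref{lm:rank} and $\tau$ a small multiple of $\alpha_n\sqrt n$.
\end{IEEEproof}

\subsection{What remains open}

For $d\ge3$ we have the order $\sqrt n$ and the inner bound $\calR$, but~\eqref{eq:planar} fails and we do not determine the constant. Our lower bound on the key size concerns deterministic encoders, as in~\cite{Bloch}. We do not know whether (U) can be removed under (KL). Noise driven by a hidden state is in general not a finite-range Gibbs field and is not covered.

\appendices

\section{Proof of Lemma~\ref{lm:local}}
\label{app:local}

Let $V=(\supp x)^{+r}$. Outside $V$ the output equals the noise, so
\[
L_x(z)=\sum_{\xi}\frac{Q_0(\xi_V\mid z_{V^c})}{Q_0(z_V\mid z_{V^c})}\prod_{v\in V}W(z_v\mid\xi_{v+B_r},x_{v+B_r}),
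\]
where $\xi$ ranges over configurations equal to $z$ outside $V$. This function depends only on $V^{+r}$, has conditional mean one, and is at most $p^{-|V|}$.

Suppose $\calS=\{0\}$. Then $A(x)=(\supp x)^{+1}$, which gives (a). For separated inputs, the sets $V$ are at distance greater than $r$, so the formula factorizes. The law of $L_y$ depends only on the input in $(\supp y)^{+3r}$, which gives (c). For (d), let $x^\Delta$ be the restriction of $x$ to $\Delta$.

Suppose $\calS\ne\{0\}$. Then $\log L_x(z)=\sum_u(\Psi_u(z)-\Psi_u(z-x))$. On a cube $u+\{0,\dots,r\}^d$ without active sites, $x$ is a constant in $\calS$, so the corresponding term vanishes. This gives (a). No such cube meets the active sets of two separated inputs. Hence $L_{x+y}=L_xL_y$, and $L_y(z+x')=L_y(z)$ when $x'$ is separated from $y$, which gives (c). For (d), the frame is connected because $d\ge2$. So $x$ equals a constant $s\in\calS$ on the frame and its neighbors. Let $x^\Delta$ be $x-s$ on $\Delta$ and $0$ elsewhere. Then $x'$ equals $s$ on $\Delta$ and $x$ elsewhere, and the active sets are as claimed. If $A(y)\subset\Delta$, then $y$ is constant on the connected set $\Delta^c$, and the constant is $0$ because $y$ is finite.

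In both cases, adding an input that is inactive at $v$ does not affect whether $v$ is active. This gives $A(x+y)=A(x)\cup A(y)$. The factorization gives $\E_x[L_y]=\E_0[L_{x+y}]=1$, and together with (c) it gives the additivity of $D_W$.

\section{Proof of Lemma~\ref{lm:conc}}
\label{app:conc}

(a) Split $V$ according to the cosets of $(2k+r+1)\Zd$. Within one class, the terms are bounded and independent given the noise outside their windows, with conditional means at least $m_v$. Apply Hoeffding's lemma within each class and H\"older's inequality across classes.

(b) Tile $\Zd$ with cubes of side $m$, and remove a layer of width $r$ from each. Keep the terms whose window lies in a trimmed tile contained in $\Lambda$. The other terms number $O(n/m)+o(n)$, and their sum has variance of the same order. Given the noise outside the trimmed tiles, the sums over different tiles are independent, bounded and of mean zero. Their conditional variances are translates of a local function with mean $m^d(\|h\|^2+O(1/m))$. The ergodic theorem for $m\Zd$ and Lindeberg's theorem give a normal limit. Now let $m\to\infty$.

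By (a), the variables $G_n=T_h/\sqrt n$ are uniformly sub-Gaussian. So $\E[(e^{uG_n}-1-uG_n)/u^2]$ converges to its Gaussian value, uniformly for bounded $u\ne0$. Since $\E G_n=0$, the second claim follows.

(c) Distant terms are independent given $N$. Their covariance is therefore that of their conditional means given $N$. These means are translates of finitely many local functions of $N$, whatever the input. So for each $\epsilon>0$ there is an $m$ such that terms more than $m$ apart have covariance at most $\epsilon$. The variance is at most $\epsilon\tau^2n+O(m^d\sqrt n)$.

\section{Proof of Lemma~\ref{lm:code}}
\label{app:code}

Let $X$ follow the pulse process. By Lemma~\ref{lm:local}, $\log L_X(Z)$ is a sum with one term per cell. Given the noise outside the sets $\cell_u^{+r}$, these terms are independent, almost surely bounded, and nonzero with probability $O(t)$. Their sum has conditional mean $(1+o(1))s_n\bar f^W$ and conditional variance $O(s_n)$. Put $\lambda_W=e^{(w'+\epsilon)s_n}$ and $\lambda_B=e^{(b'-\epsilon)s_n}$. Bernstein's inequality, applied to both channels, gives
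\[
\zeta'_n:=\Prob(L_X(Z)>\lambda_W)\le\zeta_n+e^{-cs_n},\qquad\Prob(L^B_X(Y)\le\lambda_B)\to0.
\]

The rest follows~\cite{Bloch}, whose resolvability bounds build on~\cite{HV,Cuff,HK}. Among the codewords for his key, Bob looks for a unique one with $L^B_x(Y)>\lambda_B$, and reports silence if there is none. Let $P^\pi$ be his output law under the pulse process. By Markov's inequality,
\[
\E[\Perr]\le\Prob(L_X^B(Y)\le\lambda_B)+\frac M{\lambda_B}\Big(1+\E_{P_0}\Big[\Big(\frac{dP^\pi}{dP_0}\Big)^2\Big]\Big).
\]
By the analogue of~\eqref{eq:prod}, the second moment is at most $(1+Ct^2)^n=O(1)$. So $\E[\Perr]\to0$.

For total variation, split each $L_x$ according to whether it exceeds $\lambda_W$. The large parts contribute at most $\zeta'_n$. At each output, the average of the small parts over the codebook has variance at most $\frac{\lambda_W}{MK}\frac{dQ^\pi}{dQ_0}$. Hence $\E[\TV{\hQ}{Q^\pi}]\le\zeta_n'+\frac12\sqrt{\lambda_W/MK}$.

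For relative entropy, Jensen's inequality over the codewords not sent gives
\[
\E[\KL{\hQ}{Q^\pi}]\le\E\log\Big(1+\frac{L_X(Z)}{MK}\frac{dQ_0}{dQ^\pi}(Z)\Big)\le\frac{\lambda_W}{MK}+Cn\zeta'_n.
\]
When $L_X\le\lambda_W$ we used $\log(1+u)\le u$ and $Z\sim Q^\pi$. Otherwise we used $L_X\le e^{Cn}$ and the fact that each factor in~\eqref{eq:prod} is at least $1/2$ for large $n$. Finally, $\E[\hQ]=Q^\pi$ implies $\E[\KL{\hQ}{Q_0}]=\E[\KL{\hQ}{Q^\pi}]+\KL{Q^\pi}{Q_0}$.

\section{Proof of Lemma~\ref{lm:dens}}
\label{app:dens}

Choose a coset in~\eqref{eq:split} with $|A(x^{\mathrm{rest}})|\le J_\ell(x)$. By Lemma~\ref{lm:local}(b), both $\log L_x$ and $D_W(x)$ split along this decomposition. By Lemma~\ref{lm:local}(c), the term of each piece has the same law under $Q_x$ as under that piece alone.

At most $\tau\sqrt n$ clean pieces are nonzero, and they are translates of finitely many pulses. Redefine their log-likelihood ratios to be $0$ on the null events where they equal $-\infty$. By Lemma~\ref{lm:conc}(c), their sum is within $\epsilon\sqrt n/2$ of its mean with probability $1-o(1)$.

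For the remaining piece, $0\le D_W(x^{\mathrm{rest}})\le CJ_\ell(x)$ and $\log L_{x^{\mathrm{rest}}}\le CJ_\ell(x)$. Also $\log L_{x^{\mathrm{rest}}}<-\epsilon\sqrt n/2$ has probability at most $e^{-\epsilon\sqrt n/2}$. This proves the lemma.

\begin{thebibliography}{99}
\bibitem{Bash} B.~A. Bash, D.~Goeckel, and D.~Towsley, ``Limits of reliable communication with low probability of detection on AWGN channels,'' \emph{IEEE J. Sel. Areas Commun.}, vol.~31, no.~9, pp.~1921--1930, 2013.
\bibitem{Che} P.~H. Che, M.~Bakshi, and S.~Jaggi, ``Reliable deniable communication: Hiding messages in noise,'' in \emph{Proc. IEEE ISIT}, 2013, pp.~2945--2949.
\bibitem{WWZ} L.~Wang, G.~W. Wornell, and L.~Zheng, ``Fundamental limits of communication with low probability of detection,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~6, pp.~3493--3503, 2016.
\bibitem{Bloch} M.~R. Bloch, ``Covert communication over noisy channels: A resolvability perspective,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~5, pp.~2334--2354, 2016.
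\bibitem{TB} M.~Tahmasbi and M.~R. Bloch, ``First- and second-order asymptotics in covert communication,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, no.~4, 2019.
\bibitem{ZZL} Q.~Zhang, L.~Zhou, and X.~Li, ``Exact second-order asymptotics for covert communication over DMCs with variational distance constraints,'' arXiv:2609.24675.
\bibitem{BSW} A.~Bounhar, M.~Sarkiss, and M.~Wigger, ``Whispering secrets in a crowd: Leveraging non-covert users for covert communications,'' arXiv:2408.12962.
\bibitem{CheU} P.~H. Che, M.~Bakshi, C.~Chan, and S.~Jaggi, ``Reliable deniable communication with channel uncertainty,'' in \emph{Proc. IEEE ITW}, 2014, pp.~30--34.
\bibitem{BLW1} C.~Bouette, L.~Luzzi, and L.~Wang, ``Covert communication over two types of additive noise channels,'' arXiv:2303.11697.
\bibitem{FKF} T.~Filler, A.~D. Ker, and J.~Fridrich, ``The square root law of steganographic capacity for Markov covers,'' in \emph{Proc. SPIE Media Forensics and Security}, 2009.
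\bibitem{Ker} A.~D. Ker, ``The square root law of steganography: Bringing theory closer to practice,'' in \emph{Proc. ACM IH\&MMSec}, 2017, pp.~33--44.
\bibitem{SCG} E.~D. Santi, G.~Chen, and D.~G\"und\"uz, ``A square-root law for covert control of Markov decision processes,'' arXiv:2612.48345.
\bibitem{BLW2} C.~Bouette, L.~Luzzi, and L.~Wang, ``Covert communication over additive-noise channels,'' arXiv:2402.16475.
\bibitem{Besag} J.~Besag, ``Statistical analysis of non-lattice data,'' \emph{The Statistician}, vol.~24, pp.~179--195, 1975.
\bibitem{JK} J.~L. Jensen and H.~R. K\"unsch, ``On asymptotic normality of pseudo likelihood estimates for pairwise interaction processes,'' \emph{Ann. Inst. Statist. Math.}, vol.~46, pp.~475--486, 1994.
\bibitem{CJ} F.~Comets and M.~Jan\v{z}ura, ``A central limit theorem for conditionally centred random fields with an application to Markov fields,'' \emph{J. Appl. Probab.}, vol.~35, pp.~608--621, 1998.
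\bibitem{Georgii} H.-O. Georgii, \emph{Gibbs Measures and Phase Transitions}, 2nd~ed. De Gruyter, 2011.
\bibitem{VH} S.~Verd\'u and T.~S. Han, ``A general formula for channel capacity,'' \emph{IEEE Trans. Inf. Theory}, vol.~40, no.~4, pp.~1147--1157, 1994.
\bibitem{FV} S.~Friedli and Y.~Velenik, \emph{Statistical Mechanics of Lattice Systems}. Cambridge University Press, 2017.
\bibitem{Aizenman} M.~Aizenman, ``Translation invariance and instability of phase coexistence in the two dimensional Ising system,'' \emph{Comm. Math. Phys.}, vol.~73, pp.~83--94, 1980.
\bibitem{Higuchi} Y.~Higuchi, ``On the absence of non-translation invariant Gibbs states for the two-dimensional Ising model,'' in \emph{Random Fields (Esztergom, 1979)}. North-Holland, 1981, pp.~517--534.
\bibitem{Onsager} L.~Onsager, ``Crystal statistics. I. A two-dimensional model with an order-disorder transition,'' \emph{Phys. Rev.}, vol.~65, pp.~117--149, 1944.
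\bibitem{HV} T.~S. Han and S.~Verd\'u, ``Approximation theory of output statistics,'' \emph{IEEE Trans. Inf. Theory}, vol.~39, no.~3, pp.~752--772, 1993.
\bibitem{Cuff} P.~Cuff, ``Distributed channel synthesis,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~11, pp.~7071--7096, 2013.
\bibitem{HK} J.~Hou and G.~Kramer, ``Effective secrecy: Reliability, confusion and stealth,'' in \emph{Proc. IEEE ISIT}, 2014, pp.~601--605.
\end{thebibliography}

\end{document}
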